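\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Kb}{\overline{K}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}

\begin{document}

\title{Stabilizers of balls and distances between conjugates over henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be separable-algebraic over a henselian valued field $(K,v)$, and let $S_K(a)$ be the set of values $v(a-a')$, where $a'\neq a$ runs over the conjugates of $a$. Dutta and Novacoski bounded $\#S_K(a)$ for pure elements $a$ by means of implicit constant fields. We give a short proof of their theorem which needs only Galois theory and the basic properties of the absolute ramification field. It adapts an argument of Okutsu for local fields. The same method recovers their results on minimal extensions and on ramification ideals. It also sharpens their bound for elements of higher depth and extends it to extensions with defect.
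\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(K,v)$ is a henselian valued field of arbitrary rank, and $p$ is the characteristic exponent of its residue field. We keep the letter $v$ for the extension of $v$ to an algebraic closure $\Kb$. For $a\in K^\sep\setminus K$, put
\[
S_K(a):=\{v(a-a')\mid a'\neq a \text{ is conjugate to $a$ over }K\},\qquad v(a-K):=\{v(a-z)\mid z\in K\}.
\]
Kuhlmann asked when $S_K(a)$ is a singleton, and whether this happens for all \emph{pure} elements, that is, those whose depth $\ell(a)$ is one (see Section \ref{Sect prelim}). Dutta and Novacoski \cite{DN} showed that purity is not enough, and their main theorem gives the following sharp bound. Here $K^r$ is the absolute ramification field and $v_p$ is the $p$-adic valuation.

\begin{Theorem}[{\cite[Theorem 1.4]{DN}}; Theorem \ref{Thm pure} below]\label{Thm main}
Let $a$ be pure over $K$, with $(K(a)|K,v)$ not tame, and put $L:=K(a)\cap K^r$. Then
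\[
\#S_K(a)\leq
\begin{cases}
v_p\deg_L(a)+1 & \text{if $\max v(a-K)$ exists and lies in $S_K(a)$},\\
v_p\deg_L(a) & \text{otherwise}.
\end{cases}
\]
\end{Theorem}

The proof in \cite{DN}, which is the only one we know, attaches to each $\gamma\in S_K(a)$ a valuation on the rational function field $K(X)$. It then takes the algebraic part of the henselization, the \emph{implicit constant field}. Two theorems on minimal pairs from \cite{D1,D2} are needed to control these fields. One shows that they contain $L$. The other computes their degrees through the $j$-invariant, and is used to show that they are nested.

Our purpose is to give a simpler proof, which uses none of these objects. It has two steps.
\begin{enumerate}
\item For each $\gamma$, the automorphisms with $v(\sigma a-a)\geq\gamma$ form a group, the stabilizer of a ball. These groups are nested by definition. As $\deg_L(a)$ is a power of $p$, it follows that $\#S_L(a)\leq v_p\deg_L(a)$.
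\item If $a$ is pure and $v(\sigma a-a)>v(a-K)$, then factoring polynomials shows that $\sigma c/c$ has residue $1$ for all $c\in K(a)^\times$. A trace argument then shows that $\sigma$ fixes $L$. So $\max v(a-K)$ is the only value which can lie in $S_K(a)$ but not in $S_L(a)$.
\end{enumerate}
The complete argument consists of Lemmas \ref{Lemma chain} and \ref{Lemma tame}, Proposition \ref{Prop key} and the few lines proving Theorem \ref{Thm pure}.

These ideas have classical sources. Over local fields of characteristic zero, the stabilizers of balls and the conclusion of Proposition \ref{Prop key} go back to Okutsu \cite{Ok}. See Gu\`ardia, Montes and Nart \cite[Lemma 2.6 and Proposition 2.7]{GMN}, whose proof is the closest to ours; it uses a Taylor expansion and quotes the local case of Lemma \ref{Lemma tame}. Popescu and Zaharescu \cite{PZ} studied a related subfield of $K(a)$ over local fields. In arbitrary rank, the counterpart of Proposition \ref{Prop key} is Dutta's lower bound for the implicit constant field \cite{D1,D2}. Comparing two values of a polynomial root by root is a standard device in the theory of minimal pairs (cf.\ \cite{APZ}). Our contribution is to show that this direct approach works over every henselian field, whatever the defect or the residue field, and that it suffices for the counting problem.

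The results on minimal extensions, \cite[Theorem 1.2 and Corollary 1.5]{DN}, follow at once (Corollaries \ref{Coro minimal} and \ref{Coro exact}). For elements of higher depth, \cite[Theorem 7.1]{DN} gives a bound when $(K(a)|K,v)$ is defectless, and the case of defect is left open there. One more paragraph of argument covers both cases, with a bound that is never larger.

\begin{Theorem}[Theorem \ref{Thm general}]
For every $a\in K^\sep\setminus K$, with $L:=K(a)\cap K^r$, we have
\[ \#S_K(a)\leq v_p\deg_L(a)+\ell(a). \]
\end{Theorem}

Finally, the factorization in step (2) also computes the ramification ideals of a Galois extension with a pure generator. In Section \ref{Sect ram} we deduce \cite[Theorem 1.6]{DN}, the remaining theorem in the introduction of that paper.

\section{Preliminaries}\label{Sect prelim}

\subsection{Galois groups}
Put $G:=\Aut(\Kb|K)$, which we identify with $\Gal(K^\sep|K)$, and $G_F:=\Aut(\Kb|F)$ for $K\subseteq F\subseteq\Kb$. If $E|K$ is finite and separable, then $F\mapsto G_F$ is an inclusion-reversing bijection from the intermediate fields of $E|K$ to the subgroups of $G$ containing $G_E$. Since $K$ is henselian, every $\sigma\in G$ preserves $v$. We write $vF$ and $Fv$ for the value group and residue field of $F$, and $cv$ for the residue of an element $c$.

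\subsection{The absolute ramification field}
The field $K^r$ is the fixed field in $K^\sep$ of
\[ G^r:=\{\sigma\in G\mid v(\sigma c-c)>vc\text{ for all nonzero }c\in K^\sep\}. \]
A finite extension $(E|F,v)$ of henselian fields is \textbf{defectless} if $[E:F]=(vE:vF)[Ev:Fv]$. It is \textbf{tame} if, in addition, $Ev|Fv$ is separable and $(vE:vF)$ is prime to $p$. If $E|K$ is tame, then so is $E|F$ for each intermediate field $F$. We use two standard facts (see \cite[Chapter 5]{EP} and \cite[Proposition 2.4]{Ku}).
\begin{itemize}
\item[(R1)] $K^r|K$ is Galois, and $G_{K^r}=G^r$ is a pro-$p$ group.
\item[(R2)] A finite extension of $K$ is tame if and only if it lies in $K^r$.
\end{itemize}
For any $b\in\Kb$, the fields $K(b)$ and $K^r$ are linearly disjoint over their intersection, because $K^r|K$ is Galois. Hence (R1) gives:
\begin{itemize}
\item[(R3)] $b$ has the same minimal polynomial over $K(b)\cap K^r$ as over $K^r$, and the degree of this polynomial is a power of $p$.
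\end{itemize}
When $p=1$ we read $v_p(1)$ as $0$.

\subsection{Depth and purity}
The \textbf{depth} $\ell(a)$ of $a\in\Kb\setminus K$ is the length $n$ of an Okutsu sequence $A_0=\{a\},A_1,\dots,A_n$ of subsets of $\Kb$; see \cite{NN} or \cite[Section 2.3]{DN}. We need only the first two conditions in the definition of such a sequence.
\begin{itemize}
\item[(OS1)] The elements of $A_i$ have a common degree $d_i$ over $K$, and $d_0>\dots>d_n=1$.
\item[(OS2)] If $1\leq i\leq n$ and $\deg_K(b)<d_{i-1}$, then $v(a-b)\leq v(a-z)$ for some $z\in A_i$.
\end{itemize}
The element $a$ is \textbf{pure} if $n=1$. In that case (OS2) gives:
\begin{itemize}
\item[(P)] If $\deg_K(b)<\deg_K(a)$, then $v(a-b)\leq v(a-z)$ for some $z\in K$.
\end{itemize}

\section{Notations}

From now on $a\in K^\sep\setminus K$ is fixed and $L:=K(a)\cap K^r$. For $K\subseteq F\subseteq K(a)$ we have
\[ S_F(a)=\{v(\sigma a-a)\mid \sigma\in G_F,\ \sigma a\neq a\}, \]
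which is empty if $F=K(a)$. The notation $\gamma>v(a-K)$ means that $\gamma>v(a-z)$ for all $z\in K$. Since $\sigma a-a=\sigma(a-z)-(a-z)$, we have
\begin{equation}\label{Eqn lower}
v(\sigma a-a)\geq v(a-z)\quad\text{for all }\sigma\in G\text{ and }z\in K.
\end{equation}
So an element $\gamma\in S_K(a)$ satisfies either $\gamma>v(a-K)$ or $\gamma=\max v(a-K)$.

\section{Stabilizers of balls and the condition $\#S_K(a)=1$}

\begin{Lemma}\label{Lemma chain}
Let $K\subseteq F\subseteq K(a)$ and $m:=\#S_F(a)$. Then there is a chain of fields
\[ K(a)=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_m=F. \]
In particular, $\#S_L(a)\leq v_p\deg_L(a)$.
\end{Lemma}

\begin{proof}
Let $\gamma_1>\dots>\gamma_m$ be the elements of $S_F(a)$. The set
\[ H_i:=\{\sigma\in G_F\mid v(\sigma a-a)\geq\gamma_i\} \]
is the stabilizer in $G_F$ of the ball $\{x\in\Kb\mid v(x-a)\geq\gamma_i\}$, hence a group. Since each $\gamma_i$ is attained, $G_{K(a)}\subsetneq H_1\subsetneq\dots\subsetneq H_m=G_F$. Now pass to the corresponding fields. For $F=L$, each of the $m$ steps has degree a nontrivial power of $p$, by (R3).
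\end{proof}

An extension is \textbf{minimal} if it has no intermediate field other than its two ends. Lemma \ref{Lemma chain} with $F=K$ gives the following.

\begin{Corollary}[{\cite[Theorem 1.2]{DN}}]\label{Coro minimal}
If $K(a)|K$ is minimal, then $\#S_K(a)=1$.
\end{Corollary}

\section{Pure elements}

\subsection{Automorphisms which fix the tame part}
The first lemma is a standard property of tame extensions. We include a proof that is valid in any rank.

\begin{Lemma}\label{Lemma tame}
Let $(E|K,v)$ be finite and tame, and let $\sigma\in G$. If $\sigma c/c$ has residue $1$ for all $c\in E^\times$, then $\sigma$ fixes $E$ pointwise.
\end{Lemma}

\begin{proof}
The automorphisms satisfying the hypothesis are those which fix every $c\in E^\times$ modulo $1$-units. They form a group containing $G_E$, which is therefore $G_F$ for some $K\subseteq F\subseteq E$. We must show that $F=E$. Put $n:=[E:F]$, and let $\tau_1,\dots,\tau_n\in G_F$ induce the $F$-embeddings of $E$.

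If $c\in E$ and $vc=0$, then $\prod_i(X-\tau_ic)\in F[X]$ reduces to $(X-cv)^n$. So $Ev|Fv$ is purely inseparable. As $E|F$ is tame, we get $Ev=Fv$, and $n=(vE:vF)$ is nonzero in $Kv$. Now for every $c\in E^\times$, the element
\[ \Tr_{E|F}(c)/c=\sum_i\tau_ic/c \]
has residue $n\neq0$. Thus the $F$-linear map $\Tr_{E|F}\colon E\to F$ is injective, and $E=F$.
\end{proof}

\begin{Proposition}\label{Prop key}
Let $b\in\Kb$ and $\sigma\in G$. Suppose that $v(\sigma b-b)>v(b-z)$ for all $z\in\Kb$ with $\deg_K(z)<\deg_K(b)$. Then $\sigma$ fixes $K(b)\cap K^r$ pointwise.
\end{Proposition}

\begin{proof}
Write $c\in K(b)^\times$ as $f(b)$, with $f\in K[X]$ and $\deg f<\deg_K(b)$. The roots $z_1,\dots,z_k$ of $f$, listed with multiplicity, have degree less than $\deg_K(b)$, and
\begin{equation}\label{Eqn product}
\frac{\sigma c}{c}=\frac{f(\sigma b)}{f(b)}=\prod_{j=1}^k\left(1+\frac{\sigma b-b}{b-z_j}\right).
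\end{equation}
By hypothesis each factor has residue $1$. Apply Lemma \ref{Lemma tame} to $K(b)\cap K^r$, which is tame over $K$ by (R2).
\end{proof}

\subsection{The bound for $\#S_K(a)$}
We now prove Theorem \ref{Thm main}. The assumption that the extension is not tame plays no role.

\begin{Theorem}\label{Thm pure}
Let $a$ be pure over $K$. Then every $\gamma\in S_K(a)$ with $\gamma>v(a-K)$ lies in $S_L(a)$. Consequently,
\[
\#S_K(a)\leq
\begin{cases}
v_p\deg_L(a)+1 & \text{if $\max v(a-K)$ exists and lies in $S_K(a)$},\\
v_p\deg_L(a) & \text{otherwise}.
\end{cases}
\]
\end{Theorem}

\begin{proof}
Let $\gamma=v(\sigma a-a)>v(a-K)$. By (P), Proposition \ref{Prop key} applies to $a$ and $\sigma$. So $\sigma$ fixes $L$, and $\gamma\in S_L(a)$. By \eqref{Eqn lower}, the only other possible element of $S_K(a)$ is $\max v(a-K)$. Finally, $\#S_L(a)\leq v_p\deg_L(a)$ by Lemma \ref{Lemma chain}.
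\end{proof}

The next statement includes \cite[Corollary 1.5]{DN}.

\begin{Corollary}\label{Coro exact}
Let $a$ be pure over $K$. Then
\[ S_L(a)=\{\gamma\in S_K(a)\mid\gamma>v(a-K)\}. \]
If moreover $K(a)|L$ is nontrivial and minimal, then $\#S_K(a)=2$ when $\max v(a-K)$ exists and lies in $S_K(a)$, and $\#S_K(a)=1$ otherwise.
\end{Corollary}

\begin{proof}
One inclusion is in Theorem \ref{Thm pure}. Conversely, by (R3) each $\gamma\in S_L(a)$ equals $v(\rho a-a)$ for some $\rho\in G^r$. The definition of $G^r$, applied to $c=a-z$, gives $\gamma>v(a-z)$ for all $z\in K$. For the last assertion, Lemma \ref{Lemma chain} gives $\#S_L(a)=1$.
\end{proof}

\section{The bound for $\#S_K(a)$ in arbitrary depth}

Fix an Okutsu sequence $A_0,\dots,A_n$ of $a$. For $1\leq i\leq n$, let $\delta_i:=\max\{v(a-z)\mid z\in A_i\}$ whenever this maximum exists. We make no assumption on the defect.

\begin{Theorem}\label{Thm general}
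Every element of $S_K(a)\setminus S_L(a)$ is one of the $\delta_i$. Hence
\[ \#S_K(a)\leq v_p\deg_L(a)+\ell(a). \]
\end{Theorem}

\begin{proof}
Let $\gamma=v(\sigma a-a)\in S_K(a)$ be different from all the $\delta_i$. Take the largest $i\in\{0,\dots,n\}$ such that $v(a-b)\geq\gamma$ for some $b\in A_i$. We can choose $b\in A_i$ with $v(a-b)>\gamma$: for $i=0$ take $b=a$, and for $i>0$ the contrary would mean $\gamma=\delta_i$. Then
\begin{equation}\label{Eqn transfer}
v\big((\tau a-a)-(\tau b-b)\big)\geq v(a-b)>\gamma\quad\text{for all }\tau\in G.
\end{equation}
In particular, $v(\sigma b-b)=\gamma$. If $\deg_K(z)<\deg_K(b)$, then $i<n$, and $v(a-z)<\gamma$ by (OS2) and the maximality of $i$. Hence $v(b-z)<\gamma$. By Proposition \ref{Prop key}, $\sigma$ fixes $K(b)\cap K^r$. By (R3), it follows that $\sigma b=\rho b$ for some $\rho\in G^r$. Now \eqref{Eqn transfer} with $\tau=\rho$ gives $v(\rho a-a)=\gamma$. Since $\rho$ fixes $L$, we have $\gamma\in S_L(a)$. The bound follows from Lemma \ref{Lemma chain}.
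\end{proof}

\begin{Remark}
Suppose that $(K(a)|K,v)$ is defectless and not tame. In this setting $A_i=\{a_i\}$ for all $i$, and the bound in \cite[Theorem 7.1]{DN} is
\[ \sum_{i=0}^{\epsilon-1}v_p\deg_{L_i}(a_i)+n-\epsilon+1, \]
where $L_i:=K(a_i)\cap K^r$ and $\epsilon\geq1$ is the least index with $K(a_\epsilon)|K$ tame. The term with $i=0$ is $v_p\deg_L(a)$. Each of the other $\epsilon-1$ terms of the sum is at least $1$, by (R2) and (R3). So this bound is at least $v_p\deg_L(a)+n$, and it follows from Theorem \ref{Thm general}.

Equality holds in Theorem \ref{Thm general} for tame extensions, where $\#S_K(a)=\ell(a)$ \cite[Theorem 4.1]{DN}. It also holds for the non-tame extension in \cite[Example 9.3]{DN}.
\end{Remark}

\section{Ramification ideals}\label{Sect ram}

Assume that $\Omega:=K(a)$ is Galois over $K$, and write $\mathcal E:=(\Omega|K,v)$. For a subgroup $H$ of $\Gal(\Omega|K)$, let $\mathcal I_H$ be the ideal of the valuation ring of $\Omega$ generated by the elements $\sigma c/c-1$, with $\sigma\in H$ and $c\in\Omega^\times$. The nonzero proper ideals of this form are the \textbf{ramification ideals}, and $\Ram(\mathcal E)$ denotes the set of them. For $\gamma\in S_K(a)$, put
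\[ I(\gamma):=\{x\in\Omega\mid vx\geq\gamma-v(a-z)\text{ for some }z\in K\}. \]
By \eqref{Eqn lower}, this is a nonzero ideal of the valuation ring.

The following formula was obtained in \cite[Lemma 8.8 and Theorem 8.14]{DN}, by separate arguments for defectless and defect extensions. The uniform statement is from \cite{N1}, and Novacoski \cite[Section 3.2]{N2} has given a short proof by expanding polynomials at points of $K$. Ours is a variant which reads the formula off \eqref{Eqn product}.

\begin{Lemma}\label{Lemma ideal}
Let $a$ be pure over $K$, let $H\neq\{1\}$, and put $\gamma_H:=\min_{\sigma\in H}v(\sigma a-a)$. Then $\mathcal I_H=I(\gamma_H)$.
\end{Lemma}

\begin{proof}
The elements $c=a-z$ with $z\in K$ show that $I(\gamma_H)\subseteq\mathcal I_H$. Conversely, take $\sigma\in H$ and $c\in\Omega^\times$, and consider \eqref{Eqn product} with $b=a$. By (P), there is $z\in K$ with $v(a-z_j)\leq v(a-z)$ for all $j$. Each factor then has the form $1+x_j$ with $vx_j\geq\gamma_H-v(a-z)\geq0$. Hence $v(\sigma c/c-1)\geq\gamma_H-v(a-z)$.
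\end{proof}

\begin{Theorem}[{\cite[Theorem 1.6]{DN}}]
Let $a$ be pure over $K$. Then $\#\Ram(\mathcal E)\leq\#S_L(a)$, with equality if $\mathcal E$ is defectless or $(K,v)$ has rank one. In the purely wild case $L=K$, the right-hand side is $\#S_K(a)$.
\end{Theorem}

\begin{proof}
Every $\gamma\in S_K(a)$ equals $\gamma_H$ for the group $H=\{\sigma\in\Gal(\Omega|K)\mid v(\sigma a-a)\geq\gamma\}$. The ideal $I(\gamma)$ is proper exactly when $\gamma>v(a-K)$. So Lemma \ref{Lemma ideal} and Corollary \ref{Coro exact} give
\[ \Ram(\mathcal E)=\{I(\gamma)\mid\gamma\in S_L(a)\}, \]
which proves the inequality. For equality, it suffices to recover $\gamma$ from $I(\gamma)$.

In rank one, embed $v\Omega$ in $\mathbb R$. By \eqref{Eqn lower}, $\delta:=\sup v(a-K)$ is finite, and the infimum of the values of $I(\gamma)$ is $\gamma-\delta$.

Now let $\mathcal E$ be defectless. Choose elements $x_i\in\Omega$ whose values represent $v\Omega/vK$, and units $y_j\in\Omega$ whose residues form a basis of $\Omega v|Kv$, with $x_1=y_1=1$. Then
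\[ v\Big(\sum_{i,j} c_{ij}x_iy_j\Big)=\min_{i,j}v(c_{ij}x_iy_j)\quad\text{for all }c_{ij}\in K \]
by \cite[Lemma 3.2.2]{EP}. As $\mathcal E$ is defectless, the $x_iy_j$ form a $K$-basis of $\Omega$. Writing $a=\sum c_{ij}x_iy_j$, we see that $\delta:=v(a-c_{11})$ is the maximum of $v(a-K)$. So $\gamma-\delta$ is the least value of $I(\gamma)$.
\end{proof}

\end{document}
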